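\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{{\mathcal A}}
\newcommand\cO{{\mathcal O}}
\newcommand\kb{{\bar k}}
\newcommand\Addit{\operatorname{Addit}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Imm{\operatorname{Imm}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Quasiabel{\operatorname{Quasiabel}}
\newcommand\car{\operatorname{char}}
\newcommand\pr{\mathrm{pr}}

\title[Lifting of morphisms and quasi-abelian varieties]
{Principal bundles, lifting of morphisms and classification of
quasi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

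\begin{document}

\begin{abstract}
We give a short proof of the classification of quasi-abelian
varieties (anti-affine groups) over an arbitrary field, a theorem of
C. and F. Sancho de Salas and of Brion. The global functions on the
relevant principal bundles are found by differentiating along the
fibres. The group law, the uniqueness and the descent to the ground
field then follow from one lifting lemma. We use neither formal
Cartier duality nor any previous classification of the extensions of
an abelian variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an arbitrary field. In the terminology of \cite{SS09}, a
\emph{quasi-abelian variety} is a group scheme $\cA$ of finite type
over $k$ whose only global functions are the constants. Such groups
are also called anti-affine. They matter because every smooth
connected group is generated by an affine subgroup and a central
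quasi-abelian one, as was essentially shown by Rosenlicht \cite{Ro56}.

By Chevalley's theorem, $\cA$ is an extension of an abelian variety
$Y$, its abelian part, by an affine group $G$, its affine part. The
classification describes $\cA$ in terms of $Y$ alone. Let $k_s$ be a
separable closure of $k$ and $\Gamma=\Gal(k_s/k)$. By a \emph{datum}
on $Y$ we mean a pair $(\Lambda,V)$, where
\begin{enumerate}
\item $\Lambda\subset\Pic^0(Y_{k_s})$ is a $\Gamma$-stable subgroup,
free of finite rank;
\item $V\subset H^1(Y,\cO_Y)$ is a linear subspace, with $V=0$ if
$\car(k)>0$.
\end{enumerate}
Our aim is a simpler proof of the following result (see Theorem
\ref{classification} for the detailed form).

\begin{theorem}\label{main}
The isomorphism classes of quasi-abelian varieties with abelian part
isomorphic to $Y$ are in bijection with the data on $Y$, taken modulo
the group automorphisms of $Y$. The affine part $G$ of the variety
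with datum $(\Lambda,V)$ is the product of a torus and a vector group.
The character group of $G_{k_s}$ is isomorphic to $\Lambda$ as a
$\Gamma$-module, and the space of additive functions on $G$ is
isomorphic to $V$.
\end{theorem}

Over algebraically closed fields the theorem is due to C. Sancho de
Salas \cite{Sa01}. The general case was proved by C. and F. Sancho de
Salas \cite{SS09} and, independently, by Brion \cite[Thm.~2.7]{Br09}.
In \cite{SS09}, principal $G$-bundles are classified by morphisms from
the Cartier dual of $G$ to the Picard functor, and their functions are
computed by coherent duality and the cohomology of the Poincar\'e
sheaf. Brion's proof is shorter. It takes as known the Barsotti--Weil
formula, the universal vector extension \cite{Ro58,Se59} and the
affinization theorem \cite[III.3.8]{DG70}. It then proves three
criteria of anti-affinity: one for extensions by tori, one for vector
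extensions, and one for their fibre products. The later accounts
\cite[\S3.3]{Br12} and \cite[\S5.5]{Br17} keep this division. The
description by a universal affine cover in \cite[\S2.2]{Br20} uses
pro-algebraic groups and, again, the Barsotti--Weil formula.

None of these tools is needed here. The proof has three ingredients.

\smallskip
- The affine part is divisible, because it is minimal. This gives its
structure over any field, perfect or not (Proposition
\ref{divisible}).

- A function on a principal $G_m^r\times G_a^\ell$-bundle is a
polynomial in the additive coordinates, and differentiation lowers its
degree to one. This single computation replaces the three criteria
(Theorem \ref{criterion}).

- A pointed morphism from an anti-affine scheme to $Y$ lifts to such a
bundle exactly when it kills the class of the bundle, and the pointed
lift is unique (Lemma \ref{lifting}). As for covering spaces of a Lie
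group, this produces the group law. It also gives uniqueness and
Galois descent.
\smallskip

Each ingredient has antecedents. Brion uses the divisibility of $\cA$
in positive characteristic \cite[Lem.~1.6, Prop.~2.2]{Br09}; we pass it
on to $G$. The case $\ell=0$ of Theorem \ref{criterion}, with its
proof, is \cite[Prop.~2.1]{Br09}, and lowering degrees by
differentiation is a familiar device for additive group actions. The
lifting criterion appears in \cite[\S2.4]{Br09}, where it is used
after the classification to study Albanese morphisms. The idea of
building a group law from a primitive cohomology class is taken from
Serre \cite[Ch.~VII, no.~15]{Se59}. Descending a bundle with the help
of a base point is also standard (compare \cite{CS87} for tori). What
we add is the observation that anti-affinity can be proved first, for
the bare bundle and in all cases at once, and that the rest of the
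construction is then formal.

\bigskip
\noindent{\bf Notation and conventions.}
Schemes are separated and of finite type over a field, which is $k$
unless we say otherwise, and $\kb$ is an algebraic closure of $k$.
Groups, subgroups and images are scheme-theoretic. We put
$X(G)=\operatorname{Hom}(G,G_m)$ and
$\Addit(G)=\operatorname{Hom}(G,G_a)$. The symbol $\Aut$ denotes group
automorphisms and $\Imm$ denotes injective homomorphisms. A
\emph{pointed} scheme has a chosen rational point, which for a group is
the origin. Pointed morphisms preserve these points.

A scheme $Z$ is \emph{anti-affine} if $\cO(Z)=k$. For any scheme $S$
and field extension $K/k$ one has
$\cO(S\times Z)=\cO(S)\otimes\cO(Z)$ and $\cO(Z_K)=\cO(Z)\otimes K$.
So anti-affinity passes to products and can be tested after a field
extension. Moreover, if $Z$ is anti-affine, every morphism from
$S\times Z$ to an affine scheme factors through $S$.

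A quasi-abelian variety $\cA$ is connected. Its \emph{affine part} is
the smallest connected affine normal subgroup $G$ such that $\cA/G$ is
an abelian variety, and $\cA/G$ is its \emph{abelian part}. The
existence of $G$, which the statement of Theorem \ref{main}
presupposes, is Chevalley's theorem \cite[Lem.~IX.2.7]{Ra70}. Apart
from this we use the following textbook facts.

\smallskip
(F1) Commutative groups form an abelian category, and a quotient map
$H\to H/G$ is a principal $G$-bundle for the flat topology. Quotients
of affine groups are affine, and quotients of abelian varieties are
abelian varieties
\cite[VI$_{\rm A}$.3.2, VI$_{\rm A}$.5.4, VI$_{\rm B}$.11.17]{SGA3}.

\smallskip
(F2) Over a perfect field, a commutative affine group is a product
$M\times U$ with $M$ of multiplicative type and $U$ unipotent. In
characteristic $0$ one has $U\simeq G_a^\ell$; in characteristic $p$,
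a power of $p$ kills $U$. A torus, that is, a group $T$ with
$T_\kb\simeq G_m^r$, already splits over $k_s$, and
$T\mapsto X(T_{k_s})$ is an anti-equivalence from tori to lattices
with continuous $\Gamma$-action
\cite[IV.1, IV.2, IV.3.1.1]{DG70}.

\smallskip
(F3) Principal bundles with group $G=G_m^r\times G_a^\ell$ over a
scheme $Z$ are Zariski locally trivial \cite[III.4]{Mi80}. Hence they
are classified by
\[
H^1(Z,G)=\Pic(Z)^r\times H^1(Z,\cO_Z)^\ell .
\]
Galois-invariant morphisms descend, and descent from $Z_K$ to $Z$, for
$K/k$ finite Galois, is effective for schemes affine over $Z_K$
\cite[6.1, 6.2]{BLR90}.

\smallskip
(F4) Let $Y$ be an abelian variety with addition $m$. Then $nY=Y$ for
all $n\ge1$. Call a cohomology class $\xi$ on $Y$ \emph{primitive} if
$m^*\xi=\pr_1^*\xi+\pr_2^*\xi$. The primitive classes of $\Pic(Y)$
form $\Pic^0(Y)$, and a non-trivial sheaf in $\Pic^0(Y)$ has no
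non-zero section \cite[\S\S6, 8]{Mu70}. These statements pass from
$\kb$ to $k$, because cohomology commutes with field extensions and
the Picard group of an abelian variety injects into that of any scalar
extension. Every class in $H^1(Y,\cO_Y)$ is primitive, by the K\"unneth
formula.

\section{Affine part of a quasi-abelian variety: Divisibility}

In this section we determine the shape of the affine part, which is
not assumed to be smooth.

\begin{proposition}\label{divisible}
A quasi-abelian variety $\cA$ is commutative, and its affine part $G$
has the form
\begin{equation}\label{shape}
G\simeq T\times G_a^\ell,\qquad T\text{ a torus},\qquad
\ell=0\text{ if }\car(k)>0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $Y=\cA/G$ is commutative, the commutator map sends the
anti-affine scheme $\cA\times\cA$ into the affine scheme $G$. So it is
constant, and $\cA$ is commutative.

Let $n\ge1$. From $nY=Y$ we get $\cA=G+n\cA$. Thus $\cA/n\cA$ is a
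quotient of $G$, hence affine. The map $\cA\to\cA/n\cA$ is then
constant, so $n\cA=\cA$. Multiplication by $n$ therefore induces an
epimorphism $Y=\cA/G\to\cA/nG$, and $\cA/nG$ is an abelian variety. As
$nG$ is connected and affine, the minimality of $G$ gives
\[
nG=G .
\]

Put $K=k$ in characteristic $0$ and $K=\kb$ otherwise, and write
$G_K=M\times U$ as in (F2). Then $nM=M$ and $nU=U$ for all $n$. The
first equality shows that $X(M_\kb)$ has no torsion, so $M$ is a
torus. This settles characteristic $0$. In characteristic $p$ the
second equality forces $U=0$. Hence $G_\kb$ is a torus, and so is $G$.
\end{proof}

\section{Principal bundles as quasi-abelian varieties}\label{split}

Throughout this section $Y$ is an abelian variety and
$G=G_m^r\times G_a^\ell$, with $\ell=0$ if $\car(k)>0$. Let
$\pi\colon P\to Y$ be a principal $G$-bundle, with class
\[
\xi=(L_1,\dots,L_r;v_1,\dots,v_\ell)\in
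\Pic(Y)^r\times H^1(Y,\cO_Y)^\ell .
\]
Let $\Lambda_P$ be the group generated by the $L_i$ and $V_P$ the
linear span of the $v_j$. We fix a rational point $e\in P$ over $0$;
one exists by local triviality. Note that $\pi^*\xi=0$, because the
diagonal is a section of $P\times_YP\to P$.

\subsection{Global functions}

\begin{theorem}{\bf (Criterion of anti-affinity)}\label{criterion}
Assume $\Lambda_P\subset\Pic^0(Y)$. Then $P$ is anti-affine if and
only if the $L_i$ are linearly independent over $\mathbb Z$ and the
$v_j$ are linearly independent over $k$.
\end{theorem}

\begin{proof}
Trivialize $P$ over non-empty affine open sets $W_\alpha$ covering
$Y$. The functions on $\pi^{-1}(W_\alpha)$ form the ring
\[
\cO(W_\alpha)[t_{1\alpha}^{\pm1},\dots,t_{r\alpha}^{\pm1},
x_{1\alpha},\dots,x_{\ell\alpha}],
\]
and the changes of coordinates are
\[
t_{i\alpha}=\gamma_{i\alpha\beta}\,t_{i\beta},\qquad
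x_{j\alpha}=x_{j\beta}+h_{j\alpha\beta},
\]
where $\gamma_i$ and $h_j$ are cocycles representing $L_i$ and $v_j$.
These changes preserve the $\mathbb Z^r$-grading by the exponents of
$t$, the total degree in $x$, and the operators
$\partial_j=\partial/\partial x_j$. As $Y$ is integral, all three are
well defined on $\cO(P)$. For $b_\alpha\in\cO(W_\alpha)$, the same
formulas show the following.

\smallskip
(a) Let $n\in\mathbb Z^r$. The functions $b_\alpha t_\alpha^n$ glue if
and only if $(b_\alpha)$ is a section of
$L^{-n}=\bigotimes_iL_i^{-n_i}$.

(b) Let $a\in k^\ell$. The functions $b_\alpha+\sum_ja_jx_{j\alpha}$
glue if and only if $\sum_ja_jh_{j\alpha\beta}=b_\beta-b_\alpha$. Such
$b_\alpha$ exist if and only if $\sum_ja_jv_j=0$.
\smallskip

So a non-trivial relation among the $L_i$, or among the $v_j$,
produces a non-constant function on $P$.

Conversely, suppose that there is no such relation. By (F4), $L^{-n}$
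has no non-zero section for $n\ne0$. Since $\cO(Y)=k$, (a) shows that
every global function not involving $x$ is constant. Suppose that some
global function has degree $d\ge1$ in $x$. Then $\ell>0$, so
$\car(k)=0$, and a suitable derivative $f$ of order $d-1$ has degree
exactly $1$. The global functions $a_j=\partial_jf$ do not involve $x$,
so they are constants, and they are not all zero. The component of $f$
of degree $0\in\mathbb Z^r$ in $t$ is therefore locally of the form
$b_\alpha+\sum_ja_jx_{j\alpha}$. By (b), $\sum_ja_jv_j=0$, a
contradiction.
\end{proof}

\subsection{Lifting of morphisms}

\begin{lemma}{\bf (Lifting lemma)}\label{lifting}
Let $(Z,z_0)$ be a pointed anti-affine scheme.
\begin{enumerate}
\item Let $S$ be a scheme. If $f,f'\colon S\times Z\to P$ satisfy
$\pi f=\pi f'$ and agree on $S\times\{z_0\}$, then $f=f'$.
\item A pointed morphism $u\colon Z\to Y$ has a pointed lift $Z\to P$
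if and only if $u^*\xi=0$, that is, $u^*$ kills $\Lambda_P$ and $V_P$.
This lift is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $f'=\delta\cdot f$ for a morphism
$\delta\colon S\times Z\to G$. It factors through $S$ and is trivial
on $S\times\{z_0\}$, so it is trivial.

(2) The lifts of $u$ are the sections of the bundle $u^*P$, so one
exists if and only if $u^*\xi=0$. Acting by an element of $G(k)$ makes
it pointed. Uniqueness is (1) with $S$ a point.
\end{proof}

\subsection{Group structure}

Call a commutative group law on $P$ \emph{compatible} if its origin is
$e$, the map $\pi$ is a homomorphism, and
\begin{equation}\label{compatible}
(g\cdot e)+q=g\cdot q
\end{equation}
for all valued points $g$ of $G$ and $q$ of $P$. In that case
$g\mapsto g\cdot e$ is an isomorphism of groups from $G$ to $\ker\pi$,
through which $G$ acts by translations.

\begin{proposition}\label{law}
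Assume that $P$ is anti-affine. Then $P$ has a compatible group law if
and only if $\Lambda_P\subset\Pic^0(Y)$.
\end{proposition}

\begin{proof}
By (F4), the condition on $\Lambda_P$ says that $\xi$ is primitive.

Suppose that a compatible law is given, and let $s_\alpha$ be local
sections of $\pi$ on an open covering of $Y$. The maps
$(y,y')\mapsto s_\alpha(y)+s_{\alpha'}(y')$ are local sections of
$m^*P$. Their cocycle is the sum of the cocycles of $\pr_1^*P$ and
$\pr_2^*P$. So $\xi$ is primitive.

Conversely, let $\xi$ be primitive. Then $u\mapsto u^*\xi$ is additive
on the morphisms from any given scheme to $Y$. Since $\pi^*\xi=0$, the
class $\xi$ is killed by
\[
\pi\pr_1+\pi\pr_2\colon P\times P\to Y
\qquad\text{and}\qquad -\pi\colon P\to Y .
\]
The powers of $P$ are anti-affine, so Lemma \ref{lifting} gives
pointed lifts of these maps. We write them $(q,q')\mapsto q+q'$ and
$q\mapsto-q$. In each of the identities
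\begin{gather*}
(q+q')+q''=q+(q'+q''),\qquad q+q'=q'+q,\\
q+e=q,\qquad q+(-q)=e,
\end{gather*}
the two sides are pointed lifts of the same morphism to $Y$, so they
are equal. The two sides of \eqref{compatible} have the same
projection to $Y$ and agree for $q=e$. They are equal by Lemma
\ref{lifting}\,(1) with $S=G$.
\end{proof}

\begin{proposition}\label{unique}
Let $P,P'$ be pointed anti-affine bundles of the kind considered in
this section, with compatible group laws. If $\Lambda_P=\Lambda_{P'}$
and $V_P=V_{P'}$, there is exactly one pointed $Y$-morphism
$\phi\colon P\to P'$, and it is an isomorphism of groups.
\end{proposition}

\begin{proof}
Both projections to $Y$ kill $\Lambda_P$ and $V_P$. So Lemma
\ref{lifting} gives unique pointed $Y$-morphisms $\phi\colon P\to P'$
and $\psi\colon P'\to P$. By uniqueness of lifts, $\psi\phi$ and
$\phi\psi$ are the identity maps, and $\phi(q+q')=\phi(q)+\phi(q')$.
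\end{proof}

\section{Galois descent and classification of quasi-abelian varieties}

We now apply Section \ref{split} over separable extensions of $k$. Fix
an abelian variety $Y$. A \emph{quasi-abelian variety over $Y$} is a
quasi-abelian variety $\cA$ with an epimorphism $\pi\colon\cA\to Y$
whose kernel $G$ is the affine part. Extending the structural group of
the bundle $\pi$ along characters and additive functions gives a
$\Gamma$-equivariant homomorphism and a linear map
\[
c_m\colon X(G_{k_s})\to\Pic(Y_{k_s}),\qquad
c_a\colon\Addit(G)\to H^1(Y,\cO_Y).
\]
Let $\Lambda$ and $V$ be their images.

\begin{proposition}\label{datum}
The maps $c_m$ and $c_a$ are injective, and $(\Lambda,V)$ is a datum
on $Y$.
\end{proposition}

\begin{proof}
By Proposition \ref{divisible} there is an isomorphism
$G_{k_s}\simeq G_m^r\times G_a^\ell$, with $\ell=0$ if $\car(k)>0$.
Any such isomorphism makes $P=\cA_{k_s}$ an anti-affine bundle as in
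Section \ref{split}, with a compatible group law. The components of
the isomorphism form bases of $X(G_{k_s})$ and of
$\Addit(G_{k_s})=\Addit(G)\otimes k_s$. The maps $c_m$ and
$c_a\otimes k_s$ send these bases to the $L_i$ and the $v_j$. Hence
\begin{equation}\label{spans}
\Lambda=\Lambda_P,\qquad V\otimes k_s=V_P .
\end{equation}
Now $\Lambda\subset\Pic^0(Y_{k_s})$ by Proposition \ref{law}, and both
maps are injective by Theorem \ref{criterion}.
\end{proof}

As in \cite{SS09}, $\Quasiabel(G,Y)$ stands for the quasi-abelian
varieties, up to isomorphism, whose affine and abelian parts are
isomorphic to given groups $G$ and $Y$. Theorem \ref{main} is contained
in Propositions \ref{divisible} and \ref{datum} together with the next
statement.

\begin{theorem}{\bf (Classification)}\label{classification}
\begin{enumerate}
\item The assignment $(\cA,\pi)\mapsto(\Lambda,V)$ is a bijection from
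the isomorphism classes of quasi-abelian varieties over $Y$ to the data
on $Y$.
\item Two quasi-abelian varieties over $Y$ are isomorphic as groups if
and only if their data lie in the same orbit of $\Aut(Y)$.
\item The set $\Quasiabel(G,Y)$ is empty unless $G$ has the form
\eqref{shape}. If $G$ has that form, it is in bijection with
\[
\frac{\Imm_\Gamma\bigl(X(G_{k_s}),\Pic^0(Y_{k_s})\bigr)\times
\Imm_{k\text{-lin}}\bigl(\Addit(G),H^1(Y,\cO_Y)\bigr)}
{\Aut(G)\times\Aut(Y)} .
\]
In positive characteristic such a $G$ is a torus, and the second
factor of the numerator is a point.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) \emph{Injectivity.} Let $\cA$ and $\cA'$ have the same datum. By
\eqref{spans} and Proposition \ref{unique}, there is exactly one
pointed $Y_{k_s}$-morphism $\cA_{k_s}\to\cA'_{k_s}$, and it is an
isomorphism of groups. Being unique, it is $\Gamma$-invariant, so it is
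defined over $k$.

\emph{Surjectivity.} Let $(\Lambda,V)$ be a datum. Choose bases $(L_i)$
of $\Lambda$ and $(v_j)$ of $V$, and a finite Galois extension $K/k$ in
$k_s$ over which the sheaves $L_i$ are defined. Then $\Lambda$ is a
$\Gal(K/k)$-stable subgroup of $\Pic^0(Y_K)$. Let $P\to Y_K$ be a
pointed bundle of class $(L_i;v_j)$. It is anti-affine by Theorem
\ref{criterion}, and it has a compatible group law by Proposition
\ref{law}.

For $\sigma\in\Gal(K/k)$, the conjugate bundle ${}^\sigma P$ has class
$({}^\sigma L_i;v_j)$, and the ${}^\sigma L_i$ again generate
$\Lambda$. By Proposition \ref{unique} there is a unique isomorphism
$\phi_\sigma\colon{}^\sigma P\to P$ of groups over $Y_K$. Uniqueness
gives the cocycle condition
$\phi_{\sigma\tau}=\phi_\sigma\circ{}^\sigma\phi_\tau$. Since $P$ is
affine over $Y_K$, it descends, with its group law, to a homomorphism
$\pi\colon\cA\to Y$.

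Extending scalars to $K$, we see that $\cA$ is anti-affine and that
$\pi$ is an epimorphism whose kernel $G$ is smooth, connected and
affine. The affine part $G'$ of $\cA$ lies in $G$. The quotient $G/G'$
is a smooth connected affine subgroup of the abelian variety $\cA/G'$,
so $G'=G$. Thus $\cA$ is a quasi-abelian variety over $Y$, and its
datum is $(\Lambda,V)$ by \eqref{spans}.

(2) Isomorphisms of groups preserve affine parts. So $\cA'\simeq\cA$ as
groups if and only if $(\cA',\pi')\simeq(\cA,u^{-1}\pi)$ over $Y$ for
some $u\in\Aut(Y)$. The bundle $u^{-1}\pi$ is the pull-back of $\pi$ by
$u$, so its datum is $(u^*\Lambda,u^*V)$. Now apply (1).

(3) The first assertion is Proposition \ref{divisible}. By (F2), a
group $G$ of the form \eqref{shape} is determined up to isomorphism by
the $\Gamma$-module $X(G_{k_s})$ and the vector space $\Addit(G)$. So
(1), (2) and Proposition \ref{datum} identify $\Quasiabel(G,Y)$ with
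the $\Aut(Y)$-orbits of data such that $\Lambda\simeq X(G_{k_s})$ and
$V\simeq\Addit(G)$. These data are the images of the pairs of
injections in the numerator. Every pair of automorphisms of the
$\Gamma$-module $X(G_{k_s})$ and the vector space $\Addit(G)$ comes
from an automorphism of $G$. Hence two pairs of injections have the
same images if and only if they lie in the same orbit of $\Aut(G)$.
\end{proof}

\begin{corollary}{\rm (see \cite[Prop.~2.2]{Br09} and
\cite[\S5.5]{SS09})}\label{finite}
Over a finite field, the only quasi-abelian varieties are the abelian
varieties.
\end{corollary}

\begin{proof}
The group $\Pic^0(Y_{k_s})$ is the union of the groups of points of
the dual abelian variety over finite fields, so it is torsion. Hence
the only datum is $(0,0)$.
\end{proof}

\begin{remark}
Part (3) of Theorem \ref{classification} is the form in which the
result is stated in \cite[\S5.5]{SS09}, up to notation. There $G$ is
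reduced, connected, commutative and affine, which in characteristic $0$
amounts to \eqref{shape}. The denominator is written $\Aut(G\times Y)$;
this equals $\Aut(G)\times\Aut(Y)$, as there are no non-zero
homomorphisms between $G$ and $Y$ in either direction. The field $k_s$
is replaced by a Galois extension $K$ splitting $T$. This changes
nothing, because $\Pic^0(Y_K)$, the group of $K$-points of the dual
abelian variety, is the subgroup of $\Pic^0(Y_{k_s})$ fixed by
$\Gal(k_s/K)$.

One phrase of that statement needs care. In positive characteristic it
says that $\Quasiabel(G,Y)$ is non-empty if and only if $G$ is a
torus. This must be read as ``only if'': for a torus, the set of
injections can itself be empty, as Corollary \ref{finite} shows.
\end{remark}

\end{document}
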